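\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rq}[Thm]{Remark}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Precone}{Precone}
\newcommand{\SOL}{\mathrm{SOL}_{\alpha}}
\newcommand{\Earr}{\mathrm{Earr}}
\newcommand{\cone}{\Cone_{\omega}(G)}
\title[Collapsing asymptotic cones onto the earring]{Collapsing asymptotic
cones of Lie groups with the SOL obstruction onto the Hawaiian earring}
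\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Velut recently proved that if a real triangulable Lie group has a quotient of
SOL type, then the Hawaiian earring group embeds in the fundamental group of
each of its asymptotic cones. We give a short and elementary proof. We write
down a Lipschitz map from the cone to the earring, and check that it sends the
iterated commutator loops of Cornulier and Tessera once around the circles. The
earring is therefore a retract of the cone up to homotopy, which also gives
Velut's theorem on first homology. Neither dimension theory nor a description
of the earring group is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations}

The asymptotic cones of a Lie group record its geometry at large scale, and
their fundamental groups are invariant under quasi-isometry. These invariants
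are tied to filling problems: by a theorem of Gromov \cite[5.F]{Gro}, the Dehn
function is polynomially bounded as soon as all the cones are simply connected.

The basic Lie groups for which this fails are the groups $\SOL$, $\alpha>0$,
obtained by endowing $\R^3$ with the product
\[
(x,y,t)(x',y',t')=(x+e^{t}x',\ y+e^{-\alpha t}y',\ t+t').
\]
A Lie group has the \emph{SOL obstruction} if one of the groups $\SOL$ is among
its quotients. The condition originates in the work of Abels \cite{Abe} on
compact presentability. Cornulier and Tessera \cite[Section 12]{CT} showed that
it forces the Dehn function to be exponential.

Burillo \cite{Bur} found the fundamental group of the Hawaiian earring inside
that of every asymptotic cone of $\mathrm{SOL}_1$, and Velut \cite{Vel} extended
this to all real triangulable groups with the SOL obstruction. The purpose of
this note is to give a simpler proof of Velut's theorem.

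\subsection{Main result}

A Lie group is \emph{real triangulable} if it can be realized as a closed
connected group of real upper triangular matrices. The \emph{Hawaiian earring}
$\Earr$ is the metric wedge of a sequence of circles whose lengths tend to zero.

\begin{Thm}[{Velut \cite[Theorem 1.2.2]{Vel}}]\label{thm:main}
Suppose that the real triangulable group $G$ has the SOL obstruction, and let
$\omega$ be any non-principal ultrafilter. Then $\pi_1(\Earr)$ embeds in
$\pi_1(\cone)$. Consequently $\pi_1(\cone)$ is uncountable, and is neither
abelian nor free.
\end{Thm}

The same construction gives the companion statement in singular homology.

\begin{Thm}[{Velut \cite[Theorem 1.2.3]{Vel}}]\label{thm:homology}
Under the same assumptions, $\Z^{\N}$ embeds in $\Ho_1(\cone)$, and the
dimension of $\Ho_1(\cone,\Q)$ is the continuum.
\end{Thm}

We prove somewhat more than is stated in \cite{Vel}: the earring is a retract
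of $\cone$ up to homotopy (Theorem \ref{thm:technical}). Thus $\pi_1(\Earr)$ is
a retract of $\pi_1(\cone)$, and the whole of $\Ho_1(\Earr)$ is a direct
summand of $\Ho_1(\cone)$.

\subsection{Sketch of proof}

Pull the coordinates $x,y,t$ of $\SOL$ back to $G$, and think of $t$ as a
height. At heights between $\varepsilon n$ and $(1-\varepsilon)n$, a path of
length $O(n)$ changes $e^{-n}x$ and $y$ by exponentially small amounts. So the
conditions $e^{-n}x\approx 1$ and $y\approx 0$ cut out an open and closed subset
of the part of the cone lying strictly between heights $0$ and $1$. We call
this subset a \emph{strand}. Wrap it around a circle by means of the height,
and send the rest of the cone to the basepoint: the result is a continuous map.
Doing this at all the scales $n/\ell$ together gives a map $r:\cone\to\Earr$.

It remains to find, for each strand, a short loop which crosses it once and
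avoids the others. Let $u,b\in[G,G]$ lift $(e^{n/\ell},0,0)$ and $(0,1,0)$. Since
$[G,G]$ is nilpotent, a long enough commutator $[\dots[[u,b],b],\dots,b]$ is
trivial, and so describes a loop. This loop crosses the strand while reading its
first letter $u$. Every later letter $u^{\pm1}$ is read in the region $y\geq1$,
which $r$ sends to the basepoint.

The loops are not new. For a single commutator they are those of Burillo
\cite[Section 9]{Bur}. The iterated commutators are due to Cornulier and Tessera
\cite[Section 12]{CT}, and Velut \cite{Vel} takes their limits at the scales
$n/\ell$, as we do. The height function and the use of a left inverse also come
from \cite{Bur}. In \cite{CT}, following Thurston, the area of the loops is
bounded below by integrating an explicit form, and $r$ may be seen as a
topological counterpart of that form.

What we change is the way the loops are shown to be essential. In
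\cite[Sections 4--7]{Vel}, the commutator words are analysed and the image of
the loops in the cone of $\SOL$ is identified up to bi-Lipschitz equivalence.
Burillo's theorems on the covering dimension of that cone and on the extension
of maps to $\Earr$ are then applied, and the proof ends with the embedding of
$\pi_1(\Earr)$ in an inverse limit of free groups. The map $r$ replaces all of
these steps. It sees only one segment of each loop, so we never need to know
how the other segments overlap.

\subsection{Outline of the paper}

Section \ref{sec:prelim} fixes notation and contains the one metric estimate
that we use. Section \ref{sec:setup} constructs $r$ and states the precise
result. Section \ref{sec:loops} constructs the loops and concludes. The
embedding in Theorem \ref{thm:main} is proved from first principles. For its
consequences and for Theorem \ref{thm:homology} we quote known properties of the
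earring itself, stated in Section \ref{subsec:earring}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a real triangulable group, $p:G\to\SOL$ is a continuous
surjective homomorphism, and $\omega$ is a non-principal ultrafilter on the
positive integers. We write
\[
p(g)=(x(g),y(g),t(g)),\qquad [g,g']=gg'g^{-1}g'^{-1}.
\]

\subsection{Groups with the SOL obstruction}\label{subsec:groups}

Give $\SOL$ the left-invariant Riemannian metric
\[
dt^2+e^{-2t}dx^2+e^{2\alpha t}dy^2 .
\]
Give $G$ a left-invariant Riemannian metric, with distance $d$, scaled so that
the differential of $p$ has norm at most $1$ at the identity, and hence
everywhere. This differential is onto, so there is a one-parameter subgroup
$T:\R\to G$ with
\[
p(T(s))=(0,0,s).
\]
It has constant speed, which we denote by $L$.

The derived subgroup $N=[G,G]$ is normal in $G$. It consists of unipotent upper
triangular matrices, so it is nilpotent; let $k$ be its class. Its image $p(N)$
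is the derived subgroup of $\SOL$, which is the abelian group
$\R^2\times\{0\}$. We fix $a,b\in N$ with
\[
p(a)=(1,0,0),\qquad p(b)=(0,1,0).
\]

\begin{Lem}\label{lem:estimate}
If $g,g'\in G$ and $D=d(g,g')$, then
\[
|t(g')-t(g)|\leq D,\qquad
|x(g')-x(g)|\leq e^{t(g)+D},\qquad
|y(g')-y(g)|\leq \tfrac1\alpha\, e^{-\alpha(t(g)-D)}.
\]
\end{Lem}

\begin{proof}
Join $g$ to $g'$ by a unit speed geodesic defined on $[0,D]$. Its image in
$\SOL$ has speed at most $1$. At time $s$ we therefore have $|\dot t|\leq 1$,
$|\dot x|\leq e^{t}\leq e^{t(g)+s}$ and
$|\dot y|\leq e^{-\alpha t}\leq e^{-\alpha(t(g)-s)}$. Integrate over $[0,D]$.
\end{proof}

\subsection{Asymptotic cones}

Limits of real sequences along $\omega$ are taken in $[-\infty,+\infty]$. Let
$\Precone(G)$ be the group of sequences $(g_n)_{n\geq1}$ in $G$ with
$d(1,g_n)=O(n)$, multiplied term by term. The \emph{asymptotic cone} $\cone$ is
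the metric space associated with the pseudometric
\[
d_\omega\big((g_n),(g'_n)\big)=\lim_\omega \frac{d(g_n,g'_n)}{n}
\]
on $\Precone(G)$. Another left-invariant Riemannian metric on $G$, or the word
metric of a compact generating set, gives a bi-Lipschitz equivalent cone. So
our choice of $d$ costs no generality.

We write $[g_n]$ for the point represented by $(g_n)$, and take $o=[1]$ as
basepoint. The group $\Precone(G)$ acts isometrically on $\cone$ by left
multiplication. An element of $G$ is identified with the corresponding constant
sequence; it then fixes $o$. By Lemma \ref{lem:estimate}, the \emph{height}
\[
h:\cone\to\R,\qquad h([g_n])=\lim_\omega \frac{t(g_n)}{n},
\]
is well defined and $1$-Lipschitz.

\subsection{The Hawaiian earring}\label{subsec:earring}

We realize $\Earr$ as the union of circles $C_\ell$ of length $1/\ell$, for
integers $\ell\geq1$, glued at a point $*$ and endowed with the path metric
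$d_{\Earr}$. Let $c_\ell:[0,1]\to C_\ell$ be a loop at $*$ going once around
$C_\ell$ at constant speed.

\begin{Lem}\label{lem:earring}
\leavevmode
\begin{enumerate}
\item Let $\gamma^{(\ell)}$, $\ell\geq1$, be loops in a metric space $X$, based
at a common point, whose diameters tend to $0$. Then the map $\Phi:\Earr\to X$
given by $\Phi\circ c_\ell=\gamma^{(\ell)}$ is continuous.
\item Let $\varphi:[0,1]\to[0,1]$ be continuous and fix $0$ and $1$. If
$f:\Earr\to\Earr$ satisfies $f\circ c_\ell=c_\ell\circ\varphi$ for all $\ell$,
then $f$ is homotopic to the identity relative to $*$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Only continuity at $*$ needs checking. A given ball around $\Phi(*)$
contains the images of all but finitely many circles, and $\Phi$ is continuous
on the union of the remaining ones.

(2) Put
$F(c_\ell(\theta),\lambda)=c_\ell((1-\lambda)\varphi(\theta)+\lambda\theta)$ for
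$\lambda\in[0,1]$. This is well defined and $F(*,\lambda)=*$. It maps each
$C_\ell\times[0,1]$ continuously into $C_\ell$, so it is continuous by the
argument of (1).
\end{proof}

The following known facts will be used only to draw consequences from our main
construction. The group $\pi_1(\Earr)$ is uncountable and not free \cite{dS}. It
is nonabelian, since $\Earr$ retracts onto $C_1\cup C_2$. Finally,
$\Ho_1(\Earr)$ has a direct summand isomorphic to $\Z^{\N}$
\cite[Theorem 3.1]{EK}.

\section{Setup of proof}\label{sec:setup}

\subsection{The strands and the collapsing map}

\begin{Def}
For an integer $\ell\geq1$, the \emph{strand} $V_\ell\subset\cone$ is the set of
points having a representative $(g_n)$ such that
\begin{equation}\label{eq:strand}
0<h([g_n])<\frac1\ell,\qquad
\lim_\omega e^{-n/\ell}x(g_n)=1,\qquad
\lim_\omega y(g_n)=0.
\end{equation}
\end{Def}

The next lemma is the heart of the proof, and is where the sign of $\alpha$
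matters.

\begin{Lem}\label{lem:strand}
Let $\xi\in V_\ell$, and let $\xi'\in\cone$ satisfy
\[
d_\omega(\xi,\xi')<\min\big(h(\xi),\ 1/\ell-h(\xi)\big).
\]
Then every representative of $\xi'$ satisfies \eqref{eq:strand}. In particular
$\xi'\in V_\ell$.
\end{Lem}

\begin{proof}
As $h$ is $1$-Lipschitz, $0<h(\xi')<1/\ell$. Let $(g_n)$ be a representative of
$\xi$ satisfying \eqref{eq:strand}, let $(g'_n)$ be any representative of $\xi'$,
and put $D_n=d(g_n,g'_n)$. Lemma \ref{lem:estimate} gives
\[
e^{-n/\ell}|x(g'_n)-x(g_n)|\leq e^{t(g_n)+D_n-n/\ell},\qquad
|y(g'_n)-y(g_n)|\leq\tfrac1\alpha\, e^{-\alpha(t(g_n)-D_n)}.
\]
After division by $n$, the two exponents on the right converge along $\omega$ to
\[
h(\xi)+d_\omega(\xi,\xi')-1/\ell
\qquad\text{and}\qquad
-\alpha\big(h(\xi)-d_\omega(\xi,\xi')\big).
\]
Both numbers are negative, so both upper bounds tend to $0$ along $\omega$.
\end{proof}

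Taking $\xi'=\xi$, we see that membership in $V_\ell$ \emph{can be tested on any
representative}. It follows that the strands are pairwise disjoint, because
$e^{-n/\ell}x(g_n)$ can tend to $1$ along $\omega$ for at most one value of
$\ell$. We may thus define the \emph{collapsing map} $r:\cone\to\Earr$ by
\[
r(\xi)=
\begin{cases}
c_\ell\big(1-\ell h(\xi)\big) & \text{if }\xi\in V_\ell,\\
* & \text{if $\xi$ lies in no strand.}
\end{cases}
\]
Note that $r(o)=*$, since $h(o)=0$.

\begin{Prop}\label{prop:lipschitz}
The map $r$ is $2$-Lipschitz.
\end{Prop}

\begin{proof}
If $\xi$ and $\xi'$ lie in a common strand, then
\[
d_{\Earr}(r(\xi),r(\xi'))\leq|h(\xi)-h(\xi')|\leq d_\omega(\xi,\xi').
\]
Suppose they do not. If $\xi\in V_\ell$, then $\xi'\notin V_\ell$, and Lemma
\ref{lem:strand} gives
\[
d_{\Earr}(r(\xi),*)=\min\big(h(\xi),\ 1/\ell-h(\xi)\big)\leq d_\omega(\xi,\xi').
\]
If $\xi$ lies in no strand, then $r(\xi)=*$. In both cases $r(\xi)$ is within
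$d_\omega(\xi,\xi')$ of $*$. By symmetry so is $r(\xi')$, and the triangle
inequality concludes.
\end{proof}

\subsection{Detailed statement of the main result}

\begin{Thm}\label{thm:technical}
There is a continuous map $\Phi:(\Earr,*)\to(\cone,o)$ such that $r\circ\Phi$ is
homotopic to the identity of $\Earr$ relative to $*$. In particular, $r_*$ is a
left inverse of $\Phi_*$, both on fundamental groups and in homology.
\end{Thm}

\section{The geometric loops}\label{sec:loops}

Paths in the cone are defined on $[0,1]$. We write $\overline{\gamma}$ for the
reverse of $\gamma$, and $\gamma\cdot\gamma'$ for the concatenation which runs
through $\gamma$ during $[0,\frac12]$ and through $\gamma'$ during $[\frac12,1]$.

\subsection{Definition of the loops}

Fix $\ell\geq1$. Define elements $u_i$ of $\Precone(G)$ by
\[
u_0=\big(T(n/\ell)\,a\,T(-n/\ell)\big)_{n\geq1},\qquad u_{i+1}=[u_i,b].
\]
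All the terms of these sequences lie in $N$. Since $b\in N$ and $N$ is nilpotent
of class $k$, we have $u_k=1$.

We first join $o$ to $u_0o$. The path $\sigma(\tau)=[T(\tau n/\ell)]$,
$0\leq\tau\leq1$, starts at $o$ and is $(L/\ell)$-Lipschitz. Its translate
$u_0\sigma$ has the same final point, because
\[
u_0\sigma(1)=[T(n/\ell)\,a]=[T(n/\ell)]=\sigma(1).
\]
Hence $\gamma_0=\sigma\cdot\overline{u_0\sigma}$ is a path from $o$ to $u_0o$.
Under $p$, the given representatives of $\sigma(\tau)$ and $u_0\sigma(\tau)$
become, respectively,
\begin{equation}\label{eq:coordinates}
(0,\ 0,\ \tau n/\ell)\qquad\text{and}\qquad(e^{n/\ell},\ 0,\ \tau n/\ell).
\end{equation}

Suppose now that $\gamma_i$ joins $o$ to $u_io$, and put
$v_i=u_ibu_i^{-1}=u_{i+1}b$. Since $b$ fixes $o$, the translate $v_i\gamma_i$
starts at $u_{i+1}bo=u_{i+1}o$ and ends at $u_ibo=u_io$. Therefore
\[
\gamma_{i+1}=\gamma_i\cdot\overline{v_i\gamma_i}
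\]
joins $o$ to $u_{i+1}o$, and is twice as long as $\gamma_i$. As $u_k=1$, the path
\[
\gamma^{(\ell)}=\gamma_k
\]
is a loop based at $o$, of length at most $2^{k+1}L/\ell$.

\subsection{Image of the loops in the earring}

Let $\varphi:[0,1]\to[0,1]$ be equal to $0$ on $[0,2^{-k-1}]$, equal to $1$ on
$[2^{-k},1]$, and affine in between.

\begin{Prop}\label{prop:image}
For every $\ell\geq1$ we have $r\circ\gamma^{(\ell)}=c_\ell\circ\varphi$.
\end{Prop}

\begin{proof}
By construction, $\gamma^{(\ell)}$ runs through $\sigma$ during $[0,2^{-k-1}]$,
through $\overline{u_0\sigma}$ during $[2^{-k-1},2^{-k}]$, and then through the
paths $\overline{v_i\gamma_i}$ for $0\leq i<k$. We take these three parts in
turn, recalling that \eqref{eq:strand} can be tested on any representative.

The points of $\sigma$ have representatives with $x=0$, by
\eqref{eq:coordinates}. They lie in no strand, so $r$ sends them to $*$.

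For $0<\tau<1$, the point $u_0\sigma(\tau)$ lies in $V_\ell$ and has height
$\tau/\ell$, again by \eqref{eq:coordinates}. So
$r(u_0\sigma(\tau))=c_\ell(1-\tau)$, and by continuity this also holds for
$\tau=0,1$. That is, $r\circ\overline{u_0\sigma}=c_\ell$.

For the last part, let $Y_j$, $j\in\{0,1\}$, be the set of points having a
representative with $y(g_n)\geq j$ for all $n$. As $p(N)$ is abelian, each term
of $v_i=u_ibu_i^{-1}$ is mapped by $p$ to $(0,1,0)$. Left multiplication by this
element adds $1$ to the coordinate $y$, so $v_iY_0\subset Y_1\subset Y_0$. The
path $\gamma_0$ lies in $Y_0$ by \eqref{eq:coordinates}. By induction every
$\gamma_i$ lies in $Y_0$, and hence every $v_i\gamma_i$ lies in $Y_1$. But $Y_1$
meets no strand, so $r$ sends these paths to $*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:technical}]
The lengths of the loops $\gamma^{(\ell)}$ tend to $0$, so Lemma
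\ref{lem:earring}(1) provides a continuous map $\Phi:\Earr\to\cone$ with
$\Phi\circ c_\ell=\gamma^{(\ell)}$. The map $r$ is continuous by Proposition
\ref{prop:lipschitz}, and $r\circ\Phi\circ c_\ell=c_\ell\circ\varphi$ for all
$\ell$ by Proposition \ref{prop:image}. Now apply Lemma \ref{lem:earring}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The homomorphism $\Phi_*:\pi_1(\Earr,*)\to\pi_1(\cone,o)$ has a left inverse, so
it is injective. Its image is uncountable, nonabelian and not free (Section
\ref{subsec:earring}). These three properties pass to $\pi_1(\cone)$, the last
one because subgroups of free groups are free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:homology}]
By Theorem \ref{thm:technical}, $\Ho_1(\Earr)$ is a direct summand of
$\Ho_1(\cone)$, and hence so is $\Z^{\N}$ (Section \ref{subsec:earring}). Thus
$\Ho_1(\cone,\Q)$ contains $\Z^{\N}\otimes\Q$, which has dimension
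$2^{\aleph_0}$. The dimension is no larger: the cone has at most $2^{\aleph_0}$
points, and hence at most $2^{\aleph_0}$ paths, since a path is determined by
its values at rational times.
\end{proof}

\begin{Rq}
Triangulability served only to make $[G,G]$ nilpotent. By Lie's theorem, the
proof therefore applies unchanged to every connected solvable Lie group having
some $\SOL$ as a quotient.
\end{Rq}

\begin{thebibliography}{Abe87}

\bibitem[Abe87]{Abe}
H.~Abels, \emph{Finite presentability of $S$-arithmetic groups. Compact
presentability of solvable groups}, Lecture Notes in Math., vol.~1261, Springer,
1987.

\bibitem[Bur99]{Bur}
J.~Burillo, \emph{Dimension and fundamental groups of asymptotic cones},
J. London Math. Soc. (2) \textbf{59} (1999), 557--572.

\bibitem[CT17]{CT}
Y.~Cornulier and R.~Tessera, \emph{Geometric presentations of Lie groups and
their Dehn functions}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{125}
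(2017), 79--219.

\bibitem[dS92]{dS}
B.~de~Smit, \emph{The fundamental group of the Hawaiian earring is not free},
Internat. J. Algebra Comput. \textbf{2} (1992), 33--37.

\bibitem[EK00]{EK}
K.~Eda and K.~Kawamura, \emph{The singular homology of the Hawaiian earring},
J. London Math. Soc. (2) \textbf{62} (2000), 305--310.

\bibitem[Gro93]{Gro}
M.~Gromov, \emph{Asymptotic invariants of infinite groups}, Geometric group
theory, Vol.~2, London Math. Soc. Lecture Note Ser., vol.~182, Cambridge Univ.
Press, 1993.

\bibitem[Vel26]{Vel}
A.~Velut, \emph{Fundamental groups of asymptotic cones of Lie groups with the
SOL obstruction}, preprint, arXiv:2608.30767, 2026.

\end{thebibliography}

\end{document}
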